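# Nonlinear Qubit Transformations from Many Copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardy and Song optimised three families of nonlinear maps of the Bloch sphere for one copy of the input. We treat $N$ copies and much larger classes of maps. For every map of bounded variation, we prove that $\sqrt N$ times the optimal average infidelity converges to an explicit integral over the discontinuities, and that a measurement attains this limit. Together with a sharp $(\ln N)/N$ law for the polar shift, this gives the leading error of all three families for all values of their parameters. For every rational map, we find the exact exponential rate of the optimal infidelity. It is set by the largest overlap of two inputs whose images are orthogonal.

## 1 Introduction

An unknown qubit

$$|n\rangle=|\vartheta,\varphi\rangle=\cos\tfrac{\vartheta}{2}\,|0\rangle+e^{i\varphi}\sin\tfrac{\vartheta}{2}\,|1\rangle$$

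with Bloch vector $n$ can undergo a nonlinear transformation only approximately, if an output is always required. A *measurement scheme* measures the input and prepares a state according to the outcome. A *quantum scheme* applies an arbitrary channel.

Hardy and Song [1] compared these approaches for three families of maps: opposite rotations of two parts of the sphere, the orthogonal complement (ORTHOG) on two caps, and a shift of $\vartheta$ on one cap. They obtained the optimal quantum schemes for one input qubit. Fiurášek [2] derived an extremal equation for such problems. Audenaert and De Moor [3] expressed them as semidefinite programs and certified the single-copy solution for the shift. These formulations apply to any fixed number $N$ of copies, but do not say how the error depends on $N$.

That dependence is known for highly symmetric tasks. State estimation [4] and the universal NOT [5] have infidelity $1/(N+2)$, and Brzić et al. [6] have solved transposition with several inputs and outputs. Li et al. [7] separate coherent from measurement schemes for tasks such as purity amplification. For a target taking just two values, with a smooth boundary between them, the problem reduces to the spectrum of one Toeplitz operator. Its asymptotics then follows from the area law of Charles and Estienne [8], which was preceded by Oldfield's planar result [9]. The maps of [1] involve noncommuting operators, and this reduction does not apply.

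Another line of work allows failure. Bechmann-Pasquinucci, Huttner and Gisin [10] squared the coordinate $z=e^{i\varphi}\tan(\vartheta/2)$ by postselection. Such exact probabilistic transformations are now called quantum-to-quantum Bernoulli factories [11]. Hoch et al. [12] studied the number of inputs they require for rational functions of $z$, and their success probability.

Let $E^Q_N$ and $E^M_N$ be the least average infidelities of quantum and measurement schemes on $N$ copies. We obtain the following results.

- For every map of bounded variation, with no symmetry assumed,
$$\lim_{N\to\infty}\sqrt N E^Q_N=\lim_{N\to\infty}\sqrt N E^M_N=\frac1{4\pi}\int_J\kappa(s)\,dl. \tag{1}$$
Here $J$ is the set across which the target jumps, $dl$ is length, and $s$ is the trace distance between the targets on its two sides. With $\Phi$ the standard normal distribution function,
$$\kappa(s)=\frac12\int_{-\infty}^{\infty}\Big(1-\sqrt{1-4s^2\Phi(t)\Phi(-t)}\Big)dt. \tag{2}$$

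- For the three families of [1], we give an optimal channel for each $N$ through a concave maximisation in $N+1$ real variables, and we find the leading error for all parameters. The shift of the whole sphere by $0<\alpha<\pi$ has no jump curve and obeys
$$E^Q_N\sim E^M_N\sim\frac{\sin^2\alpha}{8}\,\frac{\ln N}{N}. \tag{3}$$

- For every nonconstant rational function of $z$,
$$\lim_{N\to\infty}(E^Q_N)^{1/N}=c^2, \tag{4}$$
where $c$ is the largest value of $|\langle\phi|\psi\rangle|$ over inputs with orthogonal images. This also holds for nowhere vanishing homogeneous polynomial maps in any dimension.

Sect. 2 collects the measurements we use. Sect. 3 proves (1), sects. 4 and 5 treat the maps of [1], and sect. 6 proves (4).

## 2 Measuring Many Copies of a Qubit

A target is a Borel map $n\mapsto P(n)$ into the rank-one projectors on a fixed space $\mathbb C^D$. A channel $\Lambda$ has output and loss

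$$\rho(n)=\Lambda(|n\rangle\langle n|^{\otimes N}),\qquad \ell(n)=1-\operatorname{tr}P(n)\rho(n).$$

The numbers $E^Q_N\le E^M_N$ are the infima of $\int\ell\,dn$ over the two classes of schemes, where $dn=d\Omega/4\pi$. The trace distance between pure states is

$$s(P,P')=\sqrt{1-\operatorname{tr}PP'}=\|P-P'\|_2/\sqrt2.$$

The letter $C$ denotes constants independent of $N$.

In the symmetric basis, with $k$ counting the ones,

$$|n\rangle^{\otimes N}=\sum_{k=0}^N a_ke^{ik\varphi}|k\rangle,\qquad a_k=\binom Nk^{1/2}\cos^{N-k}\tfrac\vartheta2\,\sin^k\tfrac\vartheta2. \tag{5}$$

We use two standard measurements [13]. The *covariant measurement* returns a point $m$ whose density with respect to $dm$ is

$$(N+1)|\langle m|n\rangle|^{2N}\le(N+1)e^{-N\operatorname{dist}(m,n)^2/4}. \tag{6}$$

Its mean squared angular error is $O(1/N)$. The *phase measurement* returns $\hat\varphi$ with density $|\sum_k a_ke^{ik(\varphi-\hat\varphi)}|^2/2\pi$. The mean of $\cos(\hat\varphi-\varphi)$ is therefore

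$$T_N(\vartheta)=\sum_{k=0}^{N-1}a_ka_{k+1}. \tag{7}$$

We also use the pure-state form of local asymptotic normality [14]. Fix a point $p$ and a unit tangent vector $\nu$ there, and introduce magnified coordinates

$$n_p(x,y)=\exp_p\!\big((x\nu+y\,p\times\nu)/\sqrt N\big).$$

Take $p$ as the north pole and $\nu$ along $\varphi=0$. The coefficients in (5) tend to $e^{-|\zeta|^2/2}\zeta^k/\sqrt{k!}$, with $\zeta=(x+iy)/2$. Since all the vectors are normalised, $|n_p(x,y)\rangle^{\otimes N}$ converges in norm to this oscillator coherent state. Up to a phase, its wave function in the quadrature $t=a+a^\dagger$ is

$$\xi_{x,y}(t)=e^{iyt/2}\sqrt{g(t-x)},\qquad g=\Phi'. \tag{8}$$

## 3 Discontinuous Transformations

Suppose $P$ has bounded variation, meaning that its distributional derivative is a finite measure. Write $\mu$ for the total variation of that measure. The jump set $J$ consists of the points $p$ for which there are $P^+\ne P^-$ and $\nu$ with

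$$P(n_p(x,y))\longrightarrow P^{\operatorname{sgn}x}\quad\text{locally in }L^1. \tag{9}$$

In (1), $s=s(P^+,P^-)$ and $dl$ is one-dimensional Hausdorff measure.

We need three standard facts, applied in charts [15, Theorems 2.56, 3.77 and 3.78, Proposition 3.92, Remark 3.50]. Here $B_r$ denotes a disc of radius $r$.

**(a)** Up to zero length, $J$ is covered by countably many $C^1$ graphs to which $\nu$ is normal. Moreover $\int_Js\,dl<\infty$.

**(b)** For $\mu$-almost every $q\notin J$, we have $\mu(B_r(q))/r\to0$ as $r\to0$.

**(c)** On small discs, $\int_{B_r}\|P-\overline P\|_2^2\,d\Omega\le C\mu(B_r)^2$, where $\overline P$ is the mean over the disc.

By (a) and the theorems of Lusin and Egorov, $J$ is, up to zero length, a countable disjoint union of compact *pieces* with the following properties. Each piece lies on a $C^1$ graph with normal $\nu$. On each piece $\nu$ and $P^\pm$ are continuous, and the convergence (9) is uniform. Below, $K$ is a finite union of pieces.

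The function $\kappa$ arises as follows. For any measurable family of density matrices $\sigma(t)$,

$$\iint g(t-x)\big[1-\operatorname{tr}\sigma(t)P^{\operatorname{sgn}x}\big]dx\,dt
=\int\Big[1-\operatorname{tr}\sigma(t)\big(\Phi(t)P^++\Phi(-t)P^-\big)\Big]dt\ \ge\ \kappa(s). \tag{10}$$

Indeed, the largest eigenvalue of $\Phi(t)P^++\Phi(-t)P^-$ is $\frac12\big(1+\sqrt{1-4s^2\Phi(t)\Phi(-t)}\big)$. Equality holds for its eigenprojector $\sigma_p(t)$, which is continuous in $p\in K$ and $t\ne0$. Since $\kappa(s)\le Cs^2$, the integral in (1) is finite.

**Measurement Scheme.** Fix $K$, $R>0$ and $0<\eta<1$. Apply the covariant measurement to $\lfloor\eta N\rfloor$ copies, with result $m$. Call $m$ *near* if $\operatorname{dist}(m,K)\le R/\sqrt N$, and *far* otherwise.

If $m$ is far, prepare $P(m)$. If it is near, choose measurably a closest point $p\in K$, and measure the Pauli operator along $\nu(p)$ on each of the remaining $N'$ copies. Let $t$ be the sum of the outcomes divided by $\sqrt{N'}$, and prepare $\sigma_p(t)$.

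Consider first the near outcomes. The point $m$ is uniformly distributed on the sphere. Condition on $m=n_p(x,y)$ and write the input as $n_p(x',y')$. By (6), $(x',y')$ is asymptotically normal, in total variation, with mean $(x,y)$ and variance $2/\eta$ in each direction. Given the input, the central limit theorem makes $t$ asymptotically normal with mean $\sqrt{1-\eta}\,x'$ and variance one.

With (9), it follows that the conditional loss is $G_p(x)+o(1)$, uniformly over near $m$, where

$$G_p(x)=\iint g_{2/\eta}(x'-x)\,g(t-\sqrt{1-\eta}\,x')\big[1-\operatorname{tr}\sigma_p(t)P^{\operatorname{sgn}x'}\big]dx'dt.$$

Here $g_{2/\eta}$ is the centred normal density of variance $2/\eta$. The function $G_p(x)$ is continuous, and (10) gives $\int G_p(x)\,dx=\kappa(s)/\sqrt{1-\eta}$.

To integrate over $m$, consider one piece, lying on a graph $(u,\gamma(u))$, and put $m=(u,\gamma(u)+w/\sqrt N)$. The variable $w$ is bounded on the set near this piece. If $(u,\gamma(u))$ is outside the piece, $m$ eventually leaves that set. If it is inside, $p$ converges to it, $x$ converges to the normal component of $(0,w)$, and $\sqrt N\,d\Omega$ converges to $dl\,dx$. The reverse Fatou lemma gives

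$$\limsup\sqrt N\,E_{\rm near}\le\frac1{4\pi}\int_K\int_{-R}^RG_p(x)\,dx\,dl\le\frac1{4\pi\sqrt{1-\eta}}\int_K\kappa(s)\,dl. \tag{11}$$

For the far outcomes we use the principle that quadratic differences detect only jumps; compare Poliakovsky [16]. Let $A_r$ be the open $r$-neighbourhood of a set $A$, and define

$$W(A,r)=\iint_{m\in A,\ \operatorname{dist}(m,n)<r}\|P(m)-P(n)\|_2^2\,dm\,dn.$$

Each pair in this integral lies in $B_{2r}(o)$ for every $o\in B_r(m)$. Average over $o$, and use (c) and the boundedness of $P$. For small $r$ this gives

$$W(A,r)\le C\int_{A_r}\min\{\mu(B_{2r}(o))^2,r^2\}\,do
\le Cr^3\int_{A_{3r}}\min\Big\{1,\frac{\mu(B_{4r}(q))}r\Big\}\,d\mu(q). \tag{12}$$

For the second inequality, use $\min\{a^2,r^2\}\le a\min\{a,r\}$, write the factor $a=\mu(B_{2r}(o))$ as an integral over $q$, and integrate over $o$ first. In particular $W(A,r)\le Cr^3$, and this bound extends trivially to all $r$.

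Now let $A$ be the far set and $r=j/\sqrt N$. When $3j\le R$, the set $A_{3r}$ misses $K$. Then (b) and (12) imply

$$\limsup_{N\to\infty} r^{-3}W(A,r)\le C\mu(J\setminus K).$$

On the shell $j-1\le\sqrt N\operatorname{dist}(m,n)<j$, the density of the first measurement is at most $CNe^{-\eta(j-1)^2/8}$ for large $N$. Summing over shells,

$$\limsup\sqrt N\,E_{\rm far}\le C_\eta\,\mu(J\setminus K)+C\sum_{j>R/3}j^3e^{-\eta(j-1)^2/8}, \tag{13}$$

with constants independent of $K$ and $R$. Add (11) and (13). Let $R\to\infty$, then let $K$ exhaust the pieces, and finally let $\eta\to0$. This shows that $\limsup\sqrt NE^M_N$ is at most the right side of (1).

**Quantum Scheme.** We now show that no channel does better. We begin with a straight edge. Define

$$e_p(L)=\inf_\Lambda\frac1{2L}\int_{[-L,L]^2}\langle\xi_{x,y}|\Lambda^*(1-P^{\operatorname{sgn}x})|\xi_{x,y}\rangle\,dx\,dy,$$

where $\Lambda$ runs over channels from the oscillator to $\mathbb C^D$ and $\Lambda^*$ is the adjoint map. For fixed $L$ this depends continuously on $P^\pm$. We claim that

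$$\liminf_{L\to\infty}e_p(L)\ge\kappa(s). \tag{14}$$

The proof averages along the edge, as in the Hunt–Stein argument [13]. Take a sequence of values of $L$ realising the lower limit, and channels $\Lambda_L$ within $1/L$ of the infimum. With $U_y=e^{iyt/2}$, put

$$\Theta_L(A)=\frac1{2L}\int_{-L}^LU_y^\dagger\Lambda_L^*(A)U_y\,dy.$$

By (8), the quantity being minimised equals

$$\int_{-L}^L\langle\xi_{x,0}|\Theta_L(1-P^{\operatorname{sgn}x})|\xi_{x,0}\rangle\,dx. \tag{15}$$

Along a subsequence, $\Theta_L(A)$ converges weakly to an operator $\Theta(A)$ for every $D\times D$ matrix $A$. The map $\Theta$ is linear, positive and unital. Also

$$\|U_y^\dagger\Theta_L(A)U_y-\Theta_L(A)\|\le|y|\,\|A\|/L.$$

Thus $\Theta(A)$ commutes with every $U_y$, and so is multiplication by a function of $t$. By positivity and unitality, this function is $\operatorname{tr}\sigma(t)A$, where $\sigma(t)$ is a density matrix for almost every $t$. Fatou's lemma in (15), followed by (10), proves (14).

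Return to the sphere and take any sequence of $N$-copy channels. Extend each from the span of $|0\rangle,\dots,|N\rangle$ to the oscillator space. Let $Q_p$ be the image of $[-L,L]^2$ under $n_p$. By (8) and (9), for fixed $p\in K$ and $L$,

$$N\int_{Q_p}\ell\,d\Omega\ge2L\,e_p(L)-o(1). \tag{16}$$

If a point lies in both $Q_p$ and $Q_{p'}$, then $p$ and $p'$ are $O(N^{-1/2})$ apart. For large $N$ they belong to the same piece, and their frames agree up to $o(1)$. Their separation along the graph is then at most $(2L+o(1))/\sqrt N$, uniformly. This also bounds the length of $\{p\in K:n\in Q_p\}$ for every $n$. Hence

$$\frac{2L+o(1)}{\sqrt N}\int\ell\,d\Omega\ge\int_K\Big(\int_{Q_p}\ell\,d\Omega\Big)dl.$$

By (16) and Fatou's lemma, $\liminf\sqrt NE^Q_N\ge\frac1{4\pi}\int_Ke_p(L)\,dl$. Let $L\to\infty$, using Fatou's lemma and (14), and then let $K$ exhaust the pieces. This completes the proof of (1).

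## 4 Nonlinear Rotations and ORTHOG Transformations

The nonlinear rotation of [1], proposed by Gisin, adds $\beta$ to $\varphi$ when $\vartheta<\delta$ and subtracts $\beta$ elsewhere. It is unitary if $\sin\delta\sin\beta=0$. Otherwise it jumps along a circle of length $2\pi\sin\delta$, with $s=\sin\delta\,|\sin\beta|$. Equation (1) gives

$$E^Q_N\sim E^M_N\sim\frac{\sin\delta}{2\sqrt N}\,\kappa(\sin\delta\,|\sin\beta|). \tag{17}$$

The partial ORTHOG map sends states in the caps $\vartheta\le\delta$ and $\vartheta\ge\pi-\delta$ to their orthogonal states and fixes the rest. For $0<\delta<\pi/2$ it has two jump circles, each with $s=1$. Since $\kappa(1)=\int\Phi(-|t|)\,dt=\sqrt{2/\pi}$,

$$E^Q_N\sim E^M_N\sim\sin\delta\,\sqrt{\frac2{\pi N}}. \tag{18}$$

The endpoint $\delta=0$ is the identity. The endpoint $\delta=\pi/2$ is the universal NOT, with error $1/(N+2)$ [5]. Inverting part of the sphere therefore takes quadratically more copies than inverting all of it.

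We can also describe the optimal channel at each finite $N$. All three families have target Bloch vectors of the form

$$\big(\operatorname{Re}(he^{i\varphi}),\ \operatorname{Im}(he^{i\varphi}),\ w\big),$$

where $h$ and $w$ depend only on $\vartheta$. Put $u_k=\int a_k^2w\,dn$ and $v_k=\int a_ka_{k+1}h\,dn$. Extending the parametrisation of [1], write the isometry of a channel as $|k\rangle\mapsto|0\rangle|B_k\rangle+|1\rangle|A_k\rangle$, and set $x_k=\|A_k\|^2$. Averaging over $\varphi$ leaves

$$1-2\int\ell\,dn=\sum_ku_k(1-2x_k)+2\operatorname{Re}\sum_k\bar v_k\langle B_k|A_{k+1}\rangle.$$

The Cauchy–Schwarz inequality bounds each inner product. All these bounds are attained at once by the isometry

$$|k\rangle\mapsto\sqrt{1-x_k}\,|0\rangle|k\rangle+e^{i\arg v_{k-1}}\sqrt{x_k}\,|1\rangle|k-1\rangle,$$

where the ancilla has orthonormal states $|-1\rangle,\dots,|N\rangle$ and undefined phases are arbitrary. Therefore

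$$1-2E^Q_N=\max_{x\in[0,1]^{N+1}}\Big[\sum_{k=0}^Nu_k(1-2x_k)+2\sum_{k=0}^{N-1}|v_k|\sqrt{(1-x_k)x_{k+1}}\Big].$$

The function being maximised is concave.

## 5 Nonlinear General Transformations

The third family sends $|\vartheta,\varphi\rangle$ to $|\vartheta-\alpha,\varphi\rangle$ for $\vartheta\le\delta$ and fixes the rest, with $0\le\alpha\le\pi$. Near the north pole its gradient is $O(1/\vartheta)$, so it has bounded variation. For $0<\delta<\pi$ and $\alpha>0$, equation (1) gives

$$E^Q_N\sim E^M_N\sim\frac{\sin\delta}{2\sqrt N}\,\kappa\big(\sin\tfrac\alpha2\big). \tag{19}$$

The cases $\alpha=0$ and $\delta=0$ are the identity, and $\alpha=\delta=\pi$ is the universal NOT. There remains $\delta=\pi$ with $0<\alpha<\pi$. Here the map is singular only at the poles, and we prove (3).

**Measurement Scheme.** Suppose for a moment that $\vartheta$ is known, and that we prepare $|\vartheta-\alpha,\hat\varphi\rangle$ after the phase measurement. By (7) the loss is $\frac12\sin^2(\vartheta-\alpha)(1-T_N)$. Beta integrals give

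$$\int a_ka_{k+1}\,dn=\frac{\omega(k+1)\,\omega(N-k)}{N+1},\qquad
\int\sin\vartheta\;a_ka_{k+1}\,dn=\frac{2\sqrt{(k+1)(N-k)}}{(N+1)(N+2)},$$

where

$$\omega(x)=\frac{\Gamma(x+\frac12)}{\sqrt x\,\Gamma(x)}=1-\frac1{8x}+O(x^{-2}).$$

Sum both expressions over $k$. The first produces two harmonic sums. The second is, up to $O(1/N)$, a Riemann sum for $\int\sin\vartheta\,dn=\pi/4$. We obtain

$$\int(1-T_N)\,dn=\frac{\ln N}{4N}+O(1/N),\qquad\int\sin\vartheta\,(1-T_N)\,dn=O(1/N).$$

Since $T_N\le1$ and $|\sin^2(\vartheta-\alpha)-\sin^2\alpha|\le\sin\vartheta$, the average loss is $\sin^2\alpha\,\ln N/(8N)+O(1/N)$.

As $\vartheta$ is unknown, reserve $\lceil N/\sqrt{\ln N}\rceil=o(N)$ copies for the covariant measurement, and use the polar angle $\hat\vartheta$ of its outcome. This moves the prepared state by at most $|\hat\vartheta-\vartheta|/2$ in trace distance. The mean square of this quantity is $O(\sqrt{\ln N}/N)$. The triangle inequality in $L^2$ now gives the upper bound in (3).

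**Quantum Scheme.** We adapt the integration by parts behind the van Trees inequality [17]. Put

$$\partial=\partial_\vartheta-\frac i{\sin\vartheta}\partial_\varphi,\qquad|n^\perp\rangle=2\partial_\vartheta|n\rangle.$$

Direct differentiation gives $\partial(|n\rangle\langle n|)=|n^\perp\rangle\langle n|$. Hence $\partial(|n\rangle\langle n|^{\otimes N})=\sqrt N\,|v\rangle\langle n|^{\otimes N}$ for a unit vector $v$.

Let $|f\rangle=|\vartheta-\alpha,\varphi\rangle$, $|f^\perp\rangle=2\partial_\vartheta|f\rangle$ and $X=|f^\perp\rangle\langle f|$. If $V$ is an isometry implementing the channel, then

$$|\operatorname{tr}X\partial\rho|^2\le N\,\big\|(X^\dagger\otimes1)V|n\rangle^{\otimes N}\big\|^2=N\ell. \tag{20}$$

For the target itself, $\partial P=(1-b)X+bX^\dagger$, so

$$\operatorname{tr}X\partial P=b,\qquad b=\frac12\Big(1-\frac{\sin(\vartheta-\alpha)}{\sin\vartheta}\Big).$$

Choose a smooth cutoff $0\le\chi(\vartheta)\le1$ that vanishes within $N^{-1/2}$ of the poles, equals one beyond $2N^{-1/2}$, and has $|\chi'|\le C\sqrt N$. Set $Y=\chi bX$. Applying $|\zeta|^2\ge2\chi b\operatorname{Re}\zeta-\chi^2b^2$ in (20), we find for $E=\int\ell\,dn$ that

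$$NE\ge\int(2\chi-\chi^2)b^2\,dn+2\operatorname{Re}\int\operatorname{tr}Y\partial(\rho-P)\,dn.$$

Because $b=\frac12(1-\cos\alpha+\sin\alpha\cot\vartheta)$, the first integral is $\frac18\sin^2\alpha\ln N+O(1)$. After integration by parts, the second is

$$-\int\operatorname{tr}\big[(\partial Y+Y\cot\vartheta)(\rho-P)\big]\,dn.$$

The first factor is bounded by $C/\sin^2\vartheta$ and vanishes within $N^{-1/2}$ of the poles. Its $L^2$ norm is therefore $O(\sqrt N)$. The second satisfies $\|\rho-P\|_1\le2\sqrt\ell$. Thus every channel obeys

$$NE+C\sqrt{NE}\ge\tfrac18\sin^2\alpha\,\ln N-C,$$

which proves the lower bound in (3).

## 6 Rational Transformations

Let $d\ge2$, and let $f:\mathbb C^d\to\mathbb C^D$ be a homogeneous polynomial map of degree $m\ge1$ with $f(\psi)\ne0$ for $\psi\ne0$. The target $P(\psi)$ projects onto $f(\psi)$, and the input is uniformly distributed. For $d=D=2$ these are exactly the nonconstant rational functions of $z$. Define

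$$c=\max\big\{|\langle\phi|\psi\rangle|:\ \|\phi\|=\|\psi\|=1,\ \langle f(\phi)|f(\psi)\rangle=0\big\}.$$

The set is nonempty because a homogeneous polynomial in $\psi$ of positive degree has a nonzero root. Compactness and $f(\psi)\neq0$ give $c<1$. We prove (4) in this generality, for both the average and the worst-case infidelity.

**Measurement Scheme.** For comparison, take a qubit input. Since $P$ is smooth, the covariant measurement gives $E^M_N=O(1/N)$.

This order cannot be improved. As $P$ is nonconstant, there are a disc and rotations $\mathcal R_N$ through $N^{-1/2}$ such that $s(P(n),P(\mathcal R_Nn))\ge a/\sqrt N$ on the disc for large $N$, with $a>0$. The two $N$-copy inputs have squared overlap at least $3/4$, so their outcome distributions share at least half their mass. For any prepared state, the two losses sum to at least $a^2/2N$. Hence $\ell(n)+\ell(\mathcal R_Nn)\ge a^2/4N$, and integration over the disc gives $E^M_N=\Theta(1/N)$.

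**Quantum Scheme.** Let $H_N$ be the symmetric subspace of $N$ inputs. Its dimension $d_N$ is polynomial in $N$.

For the lower bound, take $\phi,\psi$ attaining $c$. Measuring $P(\psi)$ on the output discriminates between the two inputs, so Helstrom's bound [18] gives

$$\ell(\phi)+\ell(\psi)\ge1-\sqrt{1-c^{2N}}\ge c^{2N}/2. \tag{21}$$

To pass to the average, note that $u(\psi)=\|f(\psi)\|^2\ell(\psi)$ is the expectation of an operator on $H_{N+m}$ in the state $\psi^{\otimes(N+m)}$. Such functions form a unitarily invariant space of dimension $d_{N+m}^2$, whose reproducing kernel equals this dimension on the diagonal. Therefore

$$\|u\|_\infty^2\le d_{N+m}^2\|u\|_2^2\le d_{N+m}^2\|u\|_\infty\|u\|_1.$$

As $\|f\|$ is bounded above and away from zero on unit vectors, (21) yields

$$E^Q_N\ge\frac{c^{2N}}{C\,d_{N+m}^2}. \tag{22}$$

For the upper bound, associate with an operator $A$ on $H_N$ its *kernel* $\langle\phi^{\otimes N}|A|\psi^{\otimes N}\rangle$. This identifies operators with polynomials of bidegree $(N,N)$ in $(\bar\phi,\psi)$. A product of kernels represents the tensor product compressed to the symmetric subspace, so products preserve operator positivity.

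Write $|A|$ for the supremum of a polynomial's modulus over $\|\phi\|,\|\psi\|\le1$. The resolution of the identity by the states $\psi^{\otimes N}$ gives

$$\|A\|\le\|A\|_2\le d_N|A|. \tag{23}$$

Write $f(\psi)=M\psi^{\otimes m}$, and rescale $f$ so that $\|M\|\le1$. Put

$$S=\langle\phi|\psi\rangle,\qquad F=\langle f(\phi)|f(\psi)\rangle.$$

The kernel $S^N$ represents the identity. We will approximate it by $FB$ with $B$ a positive operator, and then build a channel from $B$.

*Approximation.* Complete the polynomials in the norm $|\cdot|$, and take the quotient by the closed ideal generated by $F$. This is a commutative unital Banach algebra. Each character acts on polynomials as evaluation at a point. The point lies in the product of the unit balls, because characters are contractive on linear forms, and $F$ vanishes there. By homogeneity, $S$ has modulus at most $c$ at that point.

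Thus the class of $S$ has spectral radius at most $c$. Fix $c<c_1<1$. By Gelfand's formula, for every large $N$ there is a polynomial $B$ with

$$|S^N-FB|\le c_1^N. \tag{24}$$

Averaging over the phases of $\phi$ and $\psi$ extracts the part of bidegree $(N,N)$ without increasing the norm. We may therefore take $B$ of bidegree $(N-m,N-m)$. Since $S$ and $F$ are Hermitian kernels, we may also replace $B$ by its Hermitian part. Estimate (24) is an instance of the metric extension property of Zhang and Bost; see [19] for this property and a Banach algebra treatment in the non-Archimedean case.

*Positivity.* The kernel $G=S^m-F$ represents $1-M^\dagger M\ge0$. On unit vectors its diagonal is $1-\|f\|^2$, so the Cauchy–Schwarz inequality gives $|G|<1$. Write $N=qm+r$ with $0\le r<m$, and set

$$B_0=S^r\sum_{j=0}^{q-1}S^{m(q-1-j)}G^j.$$

Every term is a positive operator and the first is the identity, so $B_0\ge1$. Also $S^N-FB_0=S^rG^q$. Thus $\Delta=B-B_0$ satisfies

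$$|F\Delta|\le c_1^N+|G|^q. \tag{25}$$

We divide by $F$ using Malgrange's argument [20, Lemma 8.3]. Fix a unit vector $e$ and a point $(\bar\phi,\psi)$ of the unit balls. Along the line

$$\tau\mapsto(\bar\phi+\tau\bar e/N,\ \psi+\tau e/N),$$

$F$ is a polynomial $Q(\tau)$ of degree $2m$ with leading coefficient $\|f(e)\|^2N^{-2m}$. The polynomial $Q^*(\tau)=\tau^{2m}\overline{Q(1/\bar\tau)}$ takes this value at zero, and has the same modulus as $Q$ on the unit circle. The maximum principle for $Q^*\Delta$, together with homogeneity, gives

$$\|f(e)\|^2N^{-2m}|\Delta|\le(1+1/N)^{2N}|F\Delta|.$$

By (23) and (25), $\|\Delta\|\to0$. Hence $B=B_0+\Delta\ge0$ for large $N$.

*The channel.* Regard $H_N$ as a subspace of $H_m\otimes H_{N-m}$, and let $V_0$ be the restriction of $M\otimes B^{1/2}$ to it. Then

$$V_0\psi^{\otimes N}=f(\psi)\otimes B^{1/2}\psi^{\otimes(N-m)}.$$

The operator $V_0^\dagger V_0$ has kernel $FB$. By (23) and (24),

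$$\|V_0^\dagger V_0-1\|\le\epsilon_N:=d_Nc_1^N.$$

For large $N$, therefore, $V=V_0(V_0^\dagger V_0)^{-1/2}$ is an isometry, and

$$\|V-V_0\|=\|1-(V_0^\dagger V_0)^{1/2}\|\le\epsilon_N.$$

Apply $V$ and discard the second factor. Since $(1-P(\psi))\otimes1$ annihilates $V_0\psi^{\otimes N}$, every input has

$$\ell(\psi)=\big\|\big((1-P(\psi))\otimes1\big)(V-V_0)\psi^{\otimes N}\big\|^2\le d_N^2\,c_1^{2N}.$$

Letting $c_1$ decrease to $c$ and comparing with (22) proves (4).

As an example, take $z\mapsto z^m$, so that $f(\psi)=(\psi_0^m,\psi_1^m)$. Put $a=\bar\phi_0\psi_0$ and $b=\bar\phi_1\psi_1$, so that $|a|+|b|\le1$. The images are orthogonal when $a^m=-b^m$. Then $a$ and $b$ have equal moduli, and their phases differ by an odd multiple of $\pi/m$. The largest value of $|a+b|$ is $\cos(\pi/2m)$, attained on the equator. For $m\ge2$,

$$E^Q_N=\Big(\cos\frac\pi{2m}\Big)^{2N+o(N)}.$$

Squaring thus has optimal error $2^{-N+o(N)}$. By comparison, repeating the operation of [10] on $N/2$ pairs fails with probability $2^{-N/2}$ on the equator.

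## 7 Remarks

The comparison between measurement and quantum schemes begun in [1] has two very different answers for many copies. When a map of bounded variation jumps along a set of positive length, the leading error comes from a strip of width $N^{-1/2}$ around that set. Only one quadrature matters in this strip, and measuring it is asymptotically optimal. The same agreement between the two schemes holds for the point singularities of the full shift. Equations (3) and (17)–(19), with the unitary and universal-NOT endpoints, cover all parameters of the three families.

For rational maps, measurement has error of order $1/N$, while a channel has exponentially small error. The exponent allowed by discriminating just two inputs can be attained for all inputs at once. It is unchanged if any fixed number of output copies is demanded, since $f$ and $f^{\otimes k}$ have the same orthogonal pairs.

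We have not determined the remainder in (1) or the subexponential factor in (4), and we have treated only pure inputs.
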